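\documentclass[oneside]{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HZZ}{\tfrac12\mathbb Z}
\newcommand{\boldB}{\boldsymbol{B}}
\newcommand{\boldn}{\boldsymbol{n}}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}

\begin{document}

\title{A reflection principle for half-lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondeau-Fournier, Mathieu and Welsh proved that half-lattice paths are
enumerated by the characters of the Virasoro minimal models $\M(p,2p\pm1)$.
We give a short proof that covers all cases at once. It rests on two
involutions, one moving the peaks of a path and fixing the positions of its
valleys, the other doing the opposite. These serve as reflections in the two
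walls that confine the paths, and they produce the Rocha-Caridi formula term
by term. The only result quoted is Euler's pentagonal number theorem. We then
rederive the accompanying fermionic expressions for $\chi^{p,2p\pm1}_{1,2}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a lattice path interpretation of the $q$-series
\begin{equation}\label{Eq:Rocha}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{\lambda\in\ZZ}
\bigl(q^{\lambda^2pp'+\lambda(p'r-ps)}-q^{(\lambda p+r)(\lambda p'+s)}\bigr),
\end{equation}
where $(q)_n=\prod_{i=1}^n(1-q^i)$. For coprime integers $1<p<p'$, and
integers $1\le r<p$ and $1\le s<p'$, these are the normalised characters of
the minimal model $\M(p,p')$ \cite{Rocha}. For other values of the
parameters, we take \eqref{Eq:Rocha} as a definition.

Half-lattice paths were proposed by Jacob and Mathieu \cite{JM} as a
description of $\M(p,2p+1)$. Blondeau-Fournier, Mathieu and Welsh
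\cite[Theorem 1]{BMW12}, building on \cite{BMW10}, showed that they account
for every character of both $\M(p,2p+1)$ and $\M(p,2p-1)$. Their proof uses a
separate bijection with RSOS paths for each family, each built in several
stages, and then appeals to the enumeration of RSOS paths in \cite{FLPW}.
The same authors later gave a second proof \cite{BMW17}, which is the closest
predecessor of ours. There, paths of finite length are enumerated, under
various boundary conditions, with the help of identities for $q$-trinomial
coefficients, and the characters emerge in the limit of infinite length.

Here we obtain \eqref{Eq:Rocha} directly, by reflecting each path at its last
visit to a wall. Neither RSOS paths nor $q$-trinomials are needed, no formula
for paths of finite length is required, and the two families are never
separated.

This pattern of cancellation is classical (see \cite{GZ}). Weighted versions
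were given by Krattenthaler and Mohanty \cite{KM} for the major index, and by
Schilling and Shimozono \cite{SS} for paths in affine crystals. A link between
half-lattice paths and a crystal of type $A_2^{(2)}$ is noted in \cite{BMW17},
and our two involutions were suggested by crystal reflections, although no
crystal theory is used below. Their form, in which each term of an interlacing
sequence is reflected within the interval available to it, is that of the
Bender--Knuth involutions \cite{BK,KB}. What we add is the observation that
such moves, applied to the positions of peaks and valleys, respect the
half-lattice condition and change the weight by an amount that depends only on
the displacement of the startpoint.

The theorem is stated in Section \ref{Sec:Paths}. The involutions are
described in Section \ref{Sec:Refl}, and the proof is completed in Section
\ref{Sec:Proof}. Section \ref{Sec:Ferm}, on which nothing else depends,
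recovers the second theorem of \cite{BMW12}.

\section{Half-lattice paths}\label{Sec:Paths}

\subsection{Specification}

Consider a sequence $h=(h_0,h_{1/2},h_1,\ldots)$ with $h_0\in\ZZ$ and
$h_{x+1/2}-h_x=\pm\frac12$, drawn in the plane with NE and SE edges. The
vertex $(x,h_x)$ has \emph{position} $x$ and \emph{height} $h_x$. For $x>0$,
it is a \emph{peak} if both its neighbours are lower, a \emph{valley} if both
are higher, and \emph{straight} otherwise. We call $h$ a \emph{half-lattice
path}, or just a \emph{path}, if all its valleys have integer height. Because
$h_x-x\in\ZZ$, it is equivalent to ask that they have integer position.

For $b\in\ZZ$, a path is \emph{$b$-tailed} if $h_x\in\{b,b+\frac12\}$ for all
large $x$. It then has finitely many straight vertices, and its
\emph{weight} is
\begin{equation}
w(h)=\frac12\sum_{(x,h_x)\text{ straight}}x.
\end{equation}
Let $\HH^t_{a,b}$ be the set of $b$-tailed paths with $h_0=a$ and
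$1\le h_x\le t$ for all $x$. With $w_{\min}$ the least weight occurring in
this set, put
\begin{equation}
Y^t_{a,b}(q)=\sum_{h\in\HH^t_{a,b}}q^{w(h)-w_{\min}}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{BMW12}}]\label{Thm:Main}
Let $t\in\HZZ$ with $t\ge2$, and let $a,b\in\ZZ$ satisfy $1\le a\le t$ and
$1\le b<t$. Then
\begin{equation}
Y^t_{a,b}(q)=\chi^{t,2t+1}_{b,2a}=\chi^{t+1/2,2t}_{a,2b}.
\end{equation}
\end{theorem}

The middle expression is a character of $\M(t,2t+1)$ when $t\in\ZZ$, and the
last is a character of $\M(t+\frac12,2t)$ when $t\notin\ZZ$. They are seen to
be equal on replacing $\lambda$ by $-\lambda$ in the first term of
\eqref{Eq:Rocha}, so only the first equality needs proof.

\subsection{Comparing weights}

For a path $h$ and $x>0$, let $P_x$ be $1$ if there is a peak at position $x$,
and $0$ otherwise. Define $V_x$ in the same way for valleys. Primes will refer
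to a second path $h'$.

\begin{lemma}\label{Lem:Wt}
If $h$ and $h'$ are $b$-tailed paths, then
\begin{align}
w(h')-w(h)&=\phantom{-}\tfrac14(h'_0-h_0)-\sum_{x>0}x(V'_x-V_x)
\label{Eq:WtV}\\
&=-\tfrac14(h'_0-h_0)-\sum_{x>0}x(P'_x-P_x).
\label{Eq:WtP}
\end{align}
\end{lemma}

\begin{proof}
The second difference $\delta_x=h_{x-1/2}-2h_x+h_{x+1/2}$ equals $V_x-P_x$.
The indicator of a straight vertex is therefore
\[
1-V_x-P_x=1+\delta_x-2V_x=1-\delta_x-2P_x.
\]
The two paths agree for large $x$. In the finite sum
$\sum_{x>0}x(\delta'_x-\delta_x)$, the coefficient of $h'_y-h_y$ is
$(y+\frac12)-2y+(y-\frac12)=0$ for $y>0$, and is $\frac12$ for $y=0$. This sum
thus equals $\frac12(h'_0-h_0)$, and both formulae follow.
\end{proof}

\section{The two reflections}\label{Sec:Refl}

\subsection{Description}

Let $h$ be a $b$-tailed path, and let $y\ge0$ be a position. We define the
\emph{reflection $R_yh$ of $h$ at $y$} in two cases:
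\begin{itemize}
\item[(D)] the edge from position $y$ to $y+\frac12$ is SE;
\item[(U)] that edge is NE, and $y\in\ZZ$.
\end{itemize}
Take the part of $h$ over $[0,y+\frac12]$, and prefix to it an auxiliary edge
over $[-\frac12,0]$ whose direction is opposite to that of the last edge. The
resulting zigzag has an even number of maximal straight runs. Let their
endpoints have positions
\[
-\tfrac12=z_0<z_1<\cdots<z_{2n}=y+\tfrac12 .
\]
In case (D), the $z_{2i-1}$ are the positions of the peaks of the zigzag. In
case (U), they are the positions of its valleys, and so are integers. Keep
each $z_{2i}$, and replace each $z_{2i-1}$ by
\begin{equation}\label{Eq:Toggle}
z'_{2i-1}=
\begin{cases}
z_{2i-2}+z_{2i}-z_{2i-1}&\text{in case (D)},\\
\lfloor z_{2i-2}\rfloor+\lceil z_{2i}\rceil-z_{2i-1}&\text{in case (U)}.
\end{cases}
\end{equation}
The first rule reverses the list of elements of $\HZZ$ lying strictly between
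$z_{2i-2}$ and $z_{2i}$, and the second reverses the list of integers there.
So the new sequence is again strictly increasing. Draw the zigzag that it
determines, keeping the last edge where it was. Discarding the edge over
$[-\frac12,0]$, and leaving the rest of $h$ untouched, we obtain $R_yh$.

Both cases are illustrated in Fig.~\ref{Fig:Refl}. There, the sequences
$(z_0,\ldots,z_{2n})$ change as follows:
\begin{align*}
\text{(D)}\quad&(-\tfrac12,2,3,\tfrac92,5)
 \mapsto(-\tfrac12,\tfrac12,3,\tfrac72,5),\\
\text{(U)}\quad&(-\tfrac12,0,\tfrac12,1,2,4,\tfrac92,6,\tfrac{13}2)
 \mapsto(-\tfrac12,0,\tfrac12,1,2,3,\tfrac92,5,\tfrac{13}2).
\end{align*}
In the first example, the startpoint rises by $5$ and the weight increases by
$\frac54$. In the second, the startpoint falls by $4$ and the weight increases
by $1$.

\begin{figure}[ht]
\caption{Paths $h$ (solid) and $R_yh$ (dashed). Left: case (D) with
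$y=9/2$. Right: case (U) with $y=6$.}
\label{Fig:Refl}
\begin{center}
\begin{tikzpicture}[scale=0.58]
\draw[step=0.5,gray!30,very thin] (0,1) grid (8,6.5);
\foreach \x in {0,...,8} \node[below] at (\x,1) {\scriptsize$\x$};
\foreach \y in {1,...,6} \node[left] at (0,\y) {\scriptsize$\y$};
\draw (0,3.5)--(8,3.5);
\draw[thick] (0,1)--(2,3)--(3,2)--(4.5,3.5)--(6,2)--(6.5,2.5)--(7,2)
  --(7.5,2.5)--(8,2);
\draw[thick,dashed] (0,6)--(0.5,6.5)--(3,4)--(3.5,4.5)--(4.5,3.5);
\fill (4.5,3.5) circle (3.5pt);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.58]
\draw[step=0.5,gray!30,very thin] (0,-2) grid (8,3.5);
\foreach \x in {0,...,8} \node[below] at (\x,-2) {\scriptsize$\x$};
\foreach \y in {-2,...,3} \node[left] at (0,\y) {\scriptsize$\y$};
\draw (0,0)--(8,0);
\draw[thick] (0,2)--(0.5,2.5)--(1,2)--(2,3)--(4,1)--(4.5,1.5)--(6,0)
  --(7.5,1.5)--(8,1);
\draw[thick,dashed] (0,-2)--(0.5,-1.5)--(1,-2)--(2,-1)--(3,-2)
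  --(4.5,-0.5)--(5,-1)--(6,0);
\fill (6,0) circle (3.5pt);
\end{tikzpicture}
\end{center}
\end{figure}

\subsection{Proof of the reflection properties}

\begin{lemma}\label{Lem:Refl}
In either case, $h'=R_yh$ is a half-lattice path that agrees with $h$ for
$x\ge y$, and $R_yh'=h$. Moreover,
\begin{equation}\label{Eq:Refl}
h'_0=2h_y-h_0,\qquad
w(h')-w(h)=
\begin{cases}
\phantom{-}\frac14(h'_0-h_0)&\text{in case \textup{(D)}},\\[2pt]
-\frac14(h'_0-h_0)&\text{in case \textup{(U)}}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Agreement for $x\ge y$ holds by construction. The first and last edges of the
zigzag have opposite directions, so its total rise is $h_y-h_0$. Adding up the
runs gives
\begin{equation}\label{Eq:Rise}
h_y-h_0=\pm\sum_{i=1}^n(z_{2i-2}-2z_{2i-1}+z_{2i}),
\end{equation}
with the sign depending only on the case. We claim that
\[
\sum_{i=1}^n(z_{2i-1}+z'_{2i-1})=\sum_{i=1}^n(z_{2i-2}+z_{2i}).
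\]
In case (D), this holds term by term. For case (U), note that
$\lfloor z\rfloor=z-\{z\}$ and $\lceil z\rceil=z+\{z\}$ for $z\in\HZZ$, where
$\{z\}$ is the fractional part. The difference between the two sides then
telescopes to $\{z_{2n}\}-\{z_0\}=\frac12-\frac12=0$. Hence
\eqref{Eq:Toggle} negates \eqref{Eq:Rise}, which is to say that
$h'_0=2h_y-h_0$. In particular, $h'_0\in\ZZ$.

In case (D), the valleys of $h'$ have the same positions as those of $h$. In
case (U), the peaks have the same positions, and the valleys have been moved
to integer positions. So $h'$ is a half-lattice path, and the change in weight
is given by \eqref{Eq:WtV} and \eqref{Eq:WtP} respectively. Finally, $h'$
falls under the same case as $h$, its zigzag is the one just drawn, and
\eqref{Eq:Toggle} is an involution. Thus $R_yh'=h$.
\end{proof}

\section{Proof of the character formula}\label{Sec:Proof}

\subsection{Unrestricted paths}

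For $k\in\ZZ$, let $F_k=\sum q^{w(h)}$, summed over all $b$-tailed paths with
$h_0=b-k$, no bounds being placed on the heights. By vertical translation,
$F_k$ is independent of $b$. It is a well-defined power series in $q^{1/4}$,
because a path of weight at most $N$ has no straight vertex beyond position
$2N$.

\begin{lemma}\label{Lem:Free}
$F_k=q^{e(k)}F_0$, where $e(k)=\frac14k(2k+1)$.
\end{lemma}

\begin{proof}
Consider the paths with $h_x\in\{b,b+\frac12\}$ for all $x\ge y$, and apply
Lemma \ref{Lem:Refl} to them. If $y\in\ZZ$, then $h_y=b$ and we are in case
(U). So $R_y$ maps those starting at $b-k$ bijectively to those starting at
$b+k$, changing the weight by $-\frac12k$. If $y\notin\ZZ$, then
$h_y=b+\frac12$ and we are in case (D). The new startpoint is then $b+k+1$,
and the weight changes by $\frac14(2k+1)$. Letting $y\to\infty$ in each case,
we obtain
\[
F_{-k}=q^{-k/2}F_k,\qquad F_{-k-1}=q^{(2k+1)/4}F_k.
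\]
These relations say that $q^{-e(k)}F_k$ is invariant under $k\mapsto-k$ and
under $k\mapsto-k-1$. It is therefore independent of $k$.
\end{proof}

\subsection{Cancellation}

Take $t,a,b$ as in Theorem \ref{Thm:Main}, but allow also $t=\frac32$. Put
$c=t+\frac12$, and call the heights $0$ and $c$ the \emph{walls}. The heights
$b$ and $b+\frac12$ lie strictly between them. So a $b$-tailed path that never
visits a wall has all its heights in $[\frac12,t]$. They are in fact in
$[1,t]$, because a vertex of height $\frac12$ would be a valley.

For $s\in\ZZ$, define
\[
\phi(s)=\frac{s(c-s)}{4c},\qquad
\epsilon(s)=
\begin{cases}
\pm1&\text{if }s\equiv\pm a\pmod{2c},\\
0&\text{otherwise}.
\end{cases}
\]
Because $0<a<c$, the sign is well defined, and $a$ is the only $s$ between the
walls with $\epsilon(s)\ne0$. We evaluate in two ways the sum
\begin{equation}
S=\sum_{h}\epsilon(h_0)\,q^{w(h)+\phi(h_0)},
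\end{equation}
taken over all $b$-tailed paths.

First, group the paths by their startpoint. Lemma \ref{Lem:Free} gives
\begin{equation}\label{Eq:S1}
S=F_0\sum_{s\in\ZZ}\epsilon(s)q^{E(s)},\qquad
E(s)=e(b-s)+\phi(s)=e(b)-bs+\frac{ts^2}{2t+1}.
\end{equation}
Since $E(s)\to\infty$ as $|s|\to\infty$, only finitely many paths contribute
to each power of $q$ in $S$.

Second, suppose that $h$ visits a wall, and let $y$ be the position of its
last visit. After that, $h$ stays strictly between the walls. So if $h_y=c$ we
are in case (D), while if $h_y=0$ then $y\in\ZZ$ and we are in case (U). By
Lemma \ref{Lem:Refl}, $R_yh$ has the same last visit, and so $h\mapsto R_yh$
is an involution on the paths that visit a wall. It moves the startpoint from
$s$ to $s'=2c-s$ in case (D), and to $s'=-s$ in case (U). In both cases,
$\epsilon(s')=-\epsilon(s)$. Furthermore,
\[
\phi(s')-\phi(s)=\frac{s'-s}4\Bigl(1-\frac{s+s'}c\Bigr)
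\]
is exactly the negative of the change in weight given by \eqref{Eq:Refl}. The
contributions of these paths to $S$ therefore cancel, leaving
\begin{equation}\label{Eq:S2}
S=q^{\phi(a)}\sum_{h\in\HH^t_{a,b}}q^{w(h)}.
\end{equation}

From the formula for $E$ we find, for $\lambda\in\ZZ$,
\begin{align*}
E\bigl(a-\lambda(2t+1)\bigr)-E(a)
 &=\lambda^2t(2t+1)+\lambda\bigl((2t+1)b-2ta\bigr),\\
E\bigl(-a-\lambda(2t+1)\bigr)-E(a)
 &=(\lambda t+b)\bigl(\lambda(2t+1)+2a\bigr).
\end{align*}
These are the exponents in \eqref{Eq:Rocha}. Equating \eqref{Eq:S1} with
\eqref{Eq:S2}, and dividing by $q^{E(a)}$, we arrive at
\begin{equation}\label{Eq:Almost}
\sum_{h\in\HH^t_{a,b}}q^{w(h)-e(b-a)}
=F_0\,(q)_\infty\,\chi^{t,2t+1}_{b,2a}.
\end{equation}

\subsection{Normalisation}

We read off $F_0$ from the trivial case, just as the Weyl denominator is read
off from the trivial representation. The set $\HH^{3/2}_{1,1}$ contains a
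single path, which has weight $0$. So \eqref{Eq:Almost} gives
\[
\frac1{F_0}
=\sum_{\lambda\in\ZZ}
 \bigl(q^{\lambda(6\lambda+1)}-q^{(2\lambda+1)(3\lambda+2)}\bigr)
=\sum_{n\in\ZZ}(-1)^nq^{n(3n+1)/2}=(q)_\infty,
\]
the last equality being Euler's pentagonal number theorem
\cite[Corollary 1.7]{And}. The right side of \eqref{Eq:Almost} is thus
$\chi^{t,2t+1}_{b,2a}$.

Since $0<b<t$ and $0<2a<2t+1$, every exponent in \eqref{Eq:Rocha} is positive,
apart from that of the first term at $\lambda=0$. The lowest term of
\eqref{Eq:Almost} is therefore $1$, whence $w_{\min}=e(b-a)$. This proves
Theorem \ref{Thm:Main}. \qed

\section{Fermionic expressions}\label{Sec:Ferm}

\subsection{Statement}

Lemma \ref{Lem:Wt} also shortens the derivation of the second theorem of
\cite{BMW12}. That identity was conjectured in \cite{BMP} and first proved in
\cite{War}. Write $\qbinom{n+m}{n}=(q)_{n+m}/\bigl((q)_n(q)_m\bigr)$ for the
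generating function of partitions into at most $n$ parts, each at most $m$
\cite[Theorem 3.1]{And}.

\begin{theorem}[{\cite[Theorem 2]{BMW12}}]\label{Thm:Ferm}
For $t\in\HZZ$ with $t\ge2$,
\begin{equation}
\chi^{t,2t+1}_{1,2}=\chi^{t+1/2,2t}_{1,2}
=\sum_{\boldn}\frac{q^{\frac12\boldn\boldB\boldn^T}}{(q)_{m_1}}
\prod_{d=2}^{2t-3}\qbinom{n_d+m_d}{n_d}.
\end{equation}
Here $\boldn=(n_2,\ldots,n_{2t-2})$ runs over $\ZZ_{\ge0}^{2t-3}$, the entries
of $\boldB$ are $B_{ij}=B_{ji}=(i-1)j$ for $2\le i\le j\le2t-2$, and
$m_d=\sum_{k>d}(k-d)n_k$.
\end{theorem}

\subsection{Proof by removal of peaks}

The idea of changing the height of the strip by half a unit at a time is taken
from the combinatorial transform of \cite{BMW17}.

For integers $j,m\ge0$, let $\DD_j(m)$ be the set of finite half-lattice paths
$g=(g_0,g_{1/2},\ldots,g_m)$ with $g_0=g_m=1$ and all heights in
$[1,1+\frac j2]$. Attaching a $1$-tail to $g$ creates no straight vertex. Use
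\eqref{Eq:WtP} to compare the result with the path that oscillates between $1$
and $\frac32$ from the start. This gives
\begin{equation}\label{Eq:Peaks}
w(g)=\tfrac12m^2-\pi(g),
\end{equation}
where $\pi(g)$ is the sum of the positions of the peaks of $g$.

Let $g\in\DD_j(m_0)$ with $j\ge1$. Delete the two edges at every peak,
simultaneously, to obtain $g'$. Let $g'$ have length $m_1$ and have $m_1-m_2$
peaks. We recover $g$ by inserting some number $f_y\ge0$ of NE-SE pairs at
each position $y$ of $g'$. If the condition on valleys is ignored, the only
constraint on these numbers is that $f_y\ge1$ at the peaks of $g'$.

An interior vertex of $g'$ gives rise to $f_y-1$, $f_y$ or $f_y+1$ valleys of
$g$ at its own height, according as it is a peak, straight or a valley. So $g$
is a half-lattice path exactly when $g'$ is one and $f_y$ takes its least
permitted value at each $y\notin\ZZ$. Thus $g$ is specified by
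$g'\in\DD_{j-1}(m_1)$ and an arbitrary multiset $A$ of elements of
$\{0,1,\ldots,m_1\}$, recording the insertions other than the compulsory ones.
There are $r=m_0-m_1$ insertions in all, so $A$ has size $n_1=m_0-2m_1+m_2$.

If the insertions are made at $y_1\le\cdots\le y_r$, then the $i$th peak of
$g$ has position $y_i+i-\frac12$. Hence
$\pi(g)=\frac12r^2+\pi(g')+\sum_{y\in A}y$, and \eqref{Eq:Peaks} yields
\[
w(g)=w(g')+m_1r-\sum_{y\in A}y
    =w(g')+m_1(m_1-m_2)+\sum_{y\in A}(m_1-y).
\]
Summing over $A$ therefore multiplies $q^{w(g')}$ by
$q^{m_1(m_1-m_2)}\qbinom{n_1+m_1}{n_1}$.

Now start with $j=2t-2$ and iterate. The successive lengths $m_0,m_1,\ldots$
end with $m_{2t-2}=m_{2t-1}=0$. On setting $n_d=m_{d-1}-2m_d+m_{d+1}$, we thus
have $m_d=\sum_{k>d}(k-d)n_k$, and
\begin{equation}\label{Eq:Finite}
\sum_{g\in\DD_{2t-2}(m_0)}q^{w(g)}
=\sum\;\prod_{d=1}^{2t-3}q^{m_d(m_d-m_{d+1})}\qbinom{n_d+m_d}{n_d},
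\end{equation}
summed over $n_1,\ldots,n_{2t-2}\ge0$ with $\sum_k kn_k=m_0$. Because
$m_d-m_{d+1}=\sum_{k>d}n_k$, the total exponent is
\[
\frac12\sum_{i,j}n_in_j\sum_{d=1}^{\min(i,j)-1}(i+j-2d)
=\tfrac12\boldn\boldB\boldn^T.
\]
Finally, let $m_0\to\infty$. The left side of \eqref{Eq:Finite} tends to
$Y^t_{1,1}(q)$. On the right, only finitely many $\boldn$ contribute to a
given power of $q$, and for each of them $n_1\to\infty$, so that the first
$q$-binomial tends to $1/(q)_{m_1}$. An application of Theorem \ref{Thm:Main}
completes the proof. \qed

\section{Discussion}

The argument accounts for each part of \eqref{Eq:Rocha}. The factor
$1/(q)_\infty$ counts unrestricted paths, and the terms of the sum correspond
to the images of the startpoint in the walls at $0$ and $t+\frac12$. It also
shows why $\M(p,2p+1)$ and $\M(p,2p-1)$ belong together. The reflection (U)
needs a wall at integer height, but (D) moves no valley horizontally, and so
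works whether or not $t$ is an integer.

The earlier proofs provide information beyond Theorem \ref{Thm:Main} that is
not recovered here, namely an explicit correspondence with RSOS paths
\cite{BMW10,BMW12}, and bosonic formulae for paths of finite length
\cite{BMW17}.

\end{document}
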